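# The Finite State MAC with CSI-Dependent Conferencing and Delayed CSI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the finite-state Markov multiple access channel (FSM-MAC) with conferencing encoders, full channel state information (CSI) at the receiver and delayed CSI at the transmitters. Goldfeld, Permuter and Zaidel found its capacity region when the conference is independent of the CSI. We remove this restriction and let the encoders confer throughout the transmission. The answer depends on the *lead* $\Delta$, the number of symbols by which the CSI available to the conference is fresher than that of the less informed encoder. For every $\Delta$, we characterize the capacity region by $L$-letter regions with error at most $(\Delta-1)^+\log|\mathcal Y|/L$, and we prove an exponential strong converse. For $\Delta=0$ the known region remains optimal, and for $\Delta=1$ we obtain a new single-letter region that can be strictly larger. Finally, we determine exactly when a finite-letter formula with bounded auxiliary alphabets exists. For $\Delta\ge2$ there is none, even if the link from the better informed encoder carries one bit per channel use.

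## I. Introduction

Transmitters usually learn the state of a time-varying channel through feedback, and different transmitters learn it with different delays. If they are connected by a link, the better informed one can use it to share its message or to report the state. A report is useful only until the other transmitter receives the same information through its own feedback, so it cannot be compressed over long blocks. This paper studies the resulting tradeoff.

Conferencing encoders were introduced by Willems [2], who reduced the memoryless problem to the MAC with a common message of Slepian and Wolf [3]. Markov channels with delayed CSI were solved by Viswanathan [4] for one user and by Basher, Shirazi and Permuter [5] for two users without cooperation. Goldfeld, Permuter and Zaidel [1] combined the two models. They obtained a single-letter region, with a weak converse, under the assumption that the conference precedes the transmission and is independent of the CSI.

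Cooperation that depends on the state has been studied for memoryless states. Permuter, Shamai and Somekh-Baruch [6] treat conferencing with noncausal CSI. Lapidoth and Wang [7] treat a single user with a causal helper. Closest to our setting, Kolte, Özgür and Permuter [8] solve the MAC with partial cribbing and causal i.i.d. states. These results do not cover Markov states, for which a description of the state also affects later channel uses.

We allow an interactive, CSI-dependent conference before every channel use, subject to the same total budget as in [1], [2]. We first characterize the capacity region for all delays and prove that the probability of correct decoding decays exponentially outside it (Theorem 1). For a lead of at most one symbol, the characterization is single-letter (Theorem 3). Theorems 1 and 2 of [1], strengthened by the exponential strong converse, follow as a special case (Corollary 4).

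One would like a single-letter formula for every lead. We prove that this is impossible, and we identify all cases in which a finite-letter formula exists (Theorem 5). Agarwal [9] proved a nonexistence result for certain finite-state channels by using the uncomputability of their capacity [10]; see also Li [11]. That method cannot apply here, since our capacity region can be approximated to any accuracy. We use instead the o-minimality of the real exponential field [12], [13].

Our coding scheme combines Shannon strategies [14], the message splitting of [2] and the cooperative binning of [8]. The converse uses a change of measure [15], [16] and the wringing idea of Dueck [17] and Ahlswede [18]. We carry out the wringing in time order, so that it respects the causality of the CSI. For another approach to exponential strong converses in memoryless networks, see [19].

Section II defines the model. Section III treats arbitrary delays, and Section IV gives the single-letter region. Section V determines when finite-letter formulas exist, and Section VI concludes.

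## II. Channel Model and Notation

All alphabets are finite and logarithms are to base 2. We write $x_i^j=(x_i,\dots,x_j)$, and $x^j$ for the sequence up to time $j$. The binary entropy function is $h$, and $x^+=\max\{x,0\}$ is applied to vectors componentwise.

The states $(S_i)_{i\in\mathbb Z}$ form a stationary, irreducible and aperiodic Markov chain on $\mathcal S$ with transition matrix $\mathrm K$, independent of the messages. Given the states, the channel is memoryless with law $W(y|x_1,x_2,s)$. The encoders observe the states with delays $d_1\ge d_2\ge0$. The link capacities are $C_1=C_{12}$ and $C_2=C_{21}$.

Two further parameters describe the conference. Encoder 2 may speak about the states with delay $d$, where $d_2\le d\le d_1$. It may send one of at most $B$ values per channel use, where $B\in\{2,3,\dots,\infty\}$. The choice $d=d_2$, $B=\infty$ imposes no restriction. The *lead* is
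$$\Delta=d_1-d.$$

**Definition 1 (Code Description).** A code of length $n$ and rates $\mathbf R=(R_0,R_1,R_2)$ consists of:

1. Independent uniform messages $M=(M_0,M_1,M_2)$ with $|\mathcal M_j|\ge2^{nR_j}$. Encoder $j$ knows $(M_0,M_j)$.
2. Conference *sessions* $0,1,\dots,n$, where session $i\ge1$ immediately precedes channel use $i$. Each session is a finite list of rounds, each with a speaker and an alphabet of size at least 2. These lists, called the *format*, are fixed in advance. The *cost* $c_j$ of a format is the sum of the logarithms of the alphabet sizes of the rounds of Encoder $j$. The total costs are at most $nC_j$, and $c_2\le\log B$ in each session $i\ge1$.
3. Communication functions. Each symbol is a function of the speaker's messages and of all earlier symbols. In session $i\ge1$ it may also depend on $S_1^{i-d_1}$ if Encoder 1 speaks, and on $S_1^{i-d}$ if Encoder 2 speaks.
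4. Encoding functions. The input $X_{j,i}$ is a function of $(M_0,M_j)$, sessions $0,\dots,i$, and $S_1^{i-d_j}$.
5. A decoder that estimates $M$ from $(Y^n,S_1^n)$.

Let $P_c$ be the average probability of correct decoding. The capacity region $\mathcal C$ is the closure of the set of rates for which $P_c\to1$ is possible. The codes of [1] are those in which sessions $1,\dots,n$ are empty.

## III. The Capacity Region for Arbitrary Delays

A *frame* consists of $L$ sessions and channel uses, numbered $1,\dots,L$. Its *window* is $\mathbf S=S_{1-d_1}^{L}$. Fix a format for the frame. A *strategy* of an encoder produces its symbols and inputs from the earlier symbols of the frame and from the states in the window, with the delays of Definition 1. Two strategies and $\mathbf S$ determine the transcript $\mathbf V$ and the inputs $\mathbf X_1,\mathbf X_2$. The channel then produces $\mathbf Y$.

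**Definition 2 (Scheme).** An *$L$-scheme* is a joint law
$$P_{\mathbf S}P_QP_{U|Q}P_{T_1|Q,U}P_{T_2|Q,U}$$
on finite sets. The variable $Q$ determines a format that respects the limit $B$, and $T_j$ is a strategy of Encoder $j$ for that format. We require $e_j\triangleq LC_j-\mathbb E\,c_j(Q)\ge0$ for $j=1,2$.

With $G=(Q,U,\mathbf S)$, define
$$\begin{aligned}I_1&=I(T_1;\mathbf V,\mathbf Y|T_2,G),&I_2&=I(T_2;\mathbf V,\mathbf Y|T_1,G),\\ I_3&=I(T_1,T_2;\mathbf V,\mathbf Y|G),&I_4&=I(T_1,T_2;\mathbf Y|Q,\mathbf S).\end{aligned}$$
Let $\mathcal R_L$ be the closure of the set of $\mathbf R\in\mathbb R_+^3$ that satisfy, for some $L$-scheme,
$$\begin{aligned}LR_1&\le I_1+e_1,\\ LR_2&\le I_2+e_2,\\ L(R_1+R_2)&\le I_3+e_1+e_2,\\ L(R_0+R_1+R_2)&\le I_4.\end{aligned}\tag{1}$$

**Theorem 1.** *Let $a=\max\{\Delta,1\}$ and $\gamma_L=(a-1)\log|\mathcal Y|/L$.*

1. *$\mathcal R_L\subseteq\mathcal C$ for every $L\ge1$.*
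2. *If $L\ge a$ and $\mathbf R\in\mathcal C$, then $(\mathbf R-\gamma_L)^+\in\mathcal R_L$.*
3. *If $\mathbf R\notin\mathcal C$, there is $E>0$ such that every sufficiently long code of rates $\mathbf R$ has $P_c\le2^{-nE}$.*

*Proof.* We first rewrite (1). For fixed $Q$ and $\mathbf S$, the strategy pairs that produce a given initial part of the transcript form a product set. Therefore:

**(P)** $T_1$ and $T_2$ are conditionally independent given $G$ and any initial part of $\mathbf V$.

Let $V_r$ be the symbol of round $r$, with alphabet $\mathcal V_r$. Let $\Omega_j$ be the sum, over the rounds of Encoder $j$, of the nonnegative terms $\log|\mathcal V_r|-H(V_r|V^{r-1},U,\mathbf S,Q=q)$, averaged over $q$. By (P) and the chain rule, the four right-hand sides of (1) equal
$$\begin{aligned}&I(\mathbf X_1;\mathbf Y|\mathbf X_2,\mathbf V,G)+LC_1-\Omega_1,\\ &I(\mathbf X_2;\mathbf Y|\mathbf X_1,\mathbf V,G)+LC_2-\Omega_2,\\ &I(\mathbf X_1,\mathbf X_2;\mathbf Y|\mathbf V,G)+LC_1+LC_2-\Omega_1-\Omega_2,\\ &I(\mathbf X_1,\mathbf X_2;\mathbf Y|Q,\mathbf S).\end{aligned}\tag{2}$$

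### A. Converse

Fix $L\ge a$, and call $A=S_{1-d_1}^{a-d_1}$ the *head* of the window. A *genie-aided* scheme is defined as in Definition 2, with $P_{U|Q,A}$ in place of $P_{U|Q}$. Property (P) and the expressions (2) hold for such schemes too. The following lemma is proved in Appendix A.

**Lemma 2.** *For every genie-aided scheme there is an $L$-scheme in which Encoder 1 does not speak in sessions $1,\dots,a$, and in which each right-hand side of (1) is smaller by at most $(a-1)\log|\mathcal Y|$.*

Suppose that for infinitely many $n$ there are codes of rates $\mathbf R$ with $P_c\ge2^{-n\delta}$, where $0<\delta=\delta_n\to0$. We show that
$$(\mathbf R-\gamma_L)^+\in\mathcal R_L.\tag{3}$$
This proves part 2, because $\mathcal R_L$ is closed. Together with part 1, letting $L\to\infty$ in (3) gives $\mathbf R\in\mathcal C$, which proves part 3.

By adding idle channel uses and slightly increasing $\delta$, we may assume that $n=mL$. Frame $k$ occupies times $i_k+1,\dots,i_k+L$, where $i_k=(k-1)L$. We denote its window, head, transcript, output and costs by $\mathbf S_k,A_k,\mathbf V_k,\mathbf Y_k$ and $c_{j,k}$. The costs of session 0 are $c_{j,0}$. Let $\bar{\mathbf S}=S_{1-d_1}^{n+1}$.

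*1) Change of Measure:* Let $P$ be the law of $(M,\bar{\mathbf S},Y^n)$, and let $\tilde P$ be $P$ conditioned on correct decoding. Then $D(\tilde P\|P)\le n\delta$, and under $\tilde P$ the messages are a function of $(Y^n,\bar{\mathbf S})$. In steps 1–3, all information quantities are taken under $\tilde P$.

Let $D_i$ be the conditional divergence of $\tilde P_{S_i|M,S^{i-1}}$ from $\mathrm K$. Let $D'_k$ be that of $\tilde P_{\mathbf Y_k|M,\bar{\mathbf S},\mathbf Y^{k-1}}$ from the channel law. The chain rule for divergence gives
$$\sum_iD_i+\sum_kD_k'\le n\delta\tag{4}$$
and, for every $\mathcal A\subseteq\{0,1,2\}$,
$$H(M_{\mathcal A}|M_{\mathcal A^c},\bar{\mathbf S})\ge\sum_{j\in\mathcal A}\log|\mathcal M_j|-n\delta.\tag{5}$$
In particular, $I(M_1;M_2,\bar{\mathbf S}|M_0)\le n\delta$.

*2) Wringing:* Let $T_{j,k}$ be the strategy that Encoder $j$ uses in frame $k$. It is obtained by substituting its messages, the earlier sessions and the states preceding the window into the functions of the code.

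Fix $\Lambda>0$, and call frame $k$ *light* if $c_{1,k}+c_{2,k}\le\Lambda$. At most $n(C_1+C_2)/\Lambda$ frames are not light. There are finitely many light formats, so their strategy sets have size at most some $N_\Lambda$ that does not depend on $n$.

We construct a deterministic set $\mathcal J$ of frames recursively. Define
$$U_k=\Big(M_0,\ S_{1-d_1}^{\,i_k+a-d_1},\ \text{sessions }0,\dots,i_k,\ (T_{1,l})_{l\in\mathcal J,\,l<k}\Big),$$
and put $k$ in $\mathcal J$ if it is light and $I(T_{1,k};T_{2,k}|U_k)>\sqrt\delta$. The strategy $T_{j,k}$ is a function of $(M_j,U_k)$. Since $\Delta\le a$, the variable $U_k$ is a function of $(M,S^{i_k+a-d_1})$.

Consider $\Psi_k=I(M_1;M_2,\bar{\mathbf S}|U_k)$. We pass from $U_k$ to $U_{k+1}$ by adding $T_{1,k}$ if $k\in\mathcal J$, then the new states, and then the symbols of the frame in order. Given the current conditioning, each added variable is a function of $M_1$ or a function of $(M_2,\bar{\mathbf S})$. Adding it therefore cannot increase the mutual information. Adding $T_{1,k}$ decreases it by
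$$I(T_{1,k};M_2,\bar{\mathbf S}|U_k)\ge I(T_{1,k};T_{2,k}|U_k)>\sqrt\delta.$$
The same monotonicity gives $\Psi_1\le n\delta$, and hence $|\mathcal J|\le n\sqrt\delta$. We call a frame *good* if it is light and not in $\mathcal J$.

*3) Rate Bounds:* By (5) and the chain rule,
$$\begin{aligned}n(R_1-\delta)&\le I(M_1;U_{m+1},Y^n|M_0,M_2,\bar{\mathbf S})\\&\le c_{1,0}+\sum_{k=1}^mI(M_1;U_{k+1},\mathbf Y_k|M_2,\bar{\mathbf S},U_k,\mathbf Y^{k-1}).\end{aligned}$$
The term of a frame that is not good is at most $c_{1,k}+L\log|\mathcal Y|$, plus $\log N_\Lambda$ if $k\in\mathcal J$. The term of a good frame equals
$$\begin{aligned}&H(\mathbf V_k,\mathbf Y_k|M_2,\bar{\mathbf S},U_k,\mathbf Y^{k-1})-H(\mathbf Y_k|M,\bar{\mathbf S},\mathbf Y^{k-1})\\&\overset{(a)}\le H(\mathbf V_k,\mathbf Y_k|T_{2,k},U_k,\mathbf S_k)-H(\mathbf Y_k|T_{1,k},T_{2,k},U_k,\mathbf S_k)+D_k'\\&\overset{(b)}=I(T_{1,k};\mathbf V_k,\mathbf Y_k|T_{2,k},U_k,\mathbf S_k)+D_k',\end{aligned}\tag{6}$$
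where:

(a) holds because conditioning reduces entropy, and because $I(\mathbf Y_k;M,\bar{\mathbf S},\mathbf Y^{k-1}|T_{1,k},T_{2,k},U_k,\mathbf S_k)\le D_k'$, since the channel law depends only on $(T_{1,k},T_{2,k},\mathbf S_k)$;

(b) holds because the strategies and the window determine $\mathbf V_k$.

The same steps bound $R_2$ with the costs $c_{2,k}$, and $R_1+R_2$ with both costs. For $R_0+R_1+R_2$ we expand $I(M;Y^n|\bar{\mathbf S})$. Each frame contributes at most $L\log|\mathcal Y|$, and a good frame contributes at most
$$H(\mathbf Y_k|\mathbf S_k)-H(\mathbf Y_k|T_{1,k},T_{2,k},U_k,\mathbf S_k)+D_k'.\tag{7}$$

*4) Construction of a Scheme:* For a good frame, factor the law of its variables as
$$\tilde P_{A_k}\,\tilde P_{U_k|A_k}\,\tilde P_{T_{1,k},T_{2,k}|U_k}\,\tilde P_{\mathbf S_k|U_k,T_{1,k},T_{2,k}}\,\tilde P_{\mathbf Y_k|U_k,T_{1,k},T_{2,k},\mathbf S_k}.$$
Compare it with
$$\hat P_k=P_{A_k}\,\tilde P_{U_k|A_k}\,\tilde P_{T_{1,k}|U_k}\tilde P_{T_{2,k}|U_k}\,P_{\mathbf S_k|A_k}\,P_{\mathbf Y_k|T_{1,k},T_{2,k},\mathbf S_k},$$
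where undefined conditional laws are chosen arbitrarily. Replace the factors one at a time, starting from the last. By Pinsker's inequality and the convexity of divergence, the total variation distance between the two laws is at most
$$\tau_k=\sqrt{D_k'}+\Big(\sum_iD_i\Big)^{1/2}+\delta^{1/4}+\|\tilde P_{A_k}-P_{A_k}\|_{\rm TV}.$$
Here the sum runs over the times of the window that follow its head.

The average of $\tau_k$ over the frames tends to zero. For the first two terms, this follows from (4), since each time lies in at most $d_1+1$ windows. For the last term, fix $r$ and consider the head together with the $r$ preceding states. Their law differs from that of a $\mathrm K$-chain with the same initial law by a divergence that is at most a sum of $r+a$ terms $D_i$. By (4), this vanishes on average. The head of that chain converges in law to $P_{A_k}$ as $r\to\infty$, uniformly in the initial law.

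If two joint laws of $(X,Z)$ are at total variation distance at most $\tau\le1$, their values of $H(X|Z)$ differ by at most $2\tau\log|\mathcal X|+(1+\tau)h(\tau/(1+\tau))$, whatever the alphabet of $Z$ [20, Lemma 2]. In a good frame, $(\mathbf V_k,\mathbf Y_k)$ takes at most $2^\Lambda|\mathcal Y|^L$ values. We may therefore evaluate (6), its two analogues and (7) under $\hat P_k$, with a total error of $o(n)$.

Let $Q$ be uniform on $\{1,\dots,m\}$. If $Q=k$ is good, use the format of frame $k$ and the law $\hat P_k$. Otherwise, use the empty format and constant strategies. This is a genie-aided scheme, and the conference budget gives
$$\frac1m\Big(c_{j,0}+\sum_{k\text{ not good}}c_{j,k}\Big)\le e_j.$$
Dividing the bounds of step 3 by $m$, we find that (1) holds with each right-hand side increased by $L\epsilon$, where
$$\epsilon=L(C_1+C_2)\log|\mathcal Y|/\Lambda+o(1).\tag{8}$$
Apply Lemma 2, and replace $\mathbf R$ by $(\mathbf R-\gamma_L-\epsilon)^+$. Each left-hand side of (1) either becomes zero or decreases by at least $L(\gamma_L+\epsilon)$, so the new rates lie in $\mathcal R_L$. Letting $n\to\infty$ and then $\Lambda\to\infty$ proves (3).

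### B. Achievability

Fix an $L$-scheme and rates that satisfy (1). We may assume that $I_4>0$. Define the rates per frame
$$\rho_j=(LR_j-e_j)^+\quad(j=1,2),\qquad\rho_0=L(R_0+R_1+R_2)-\rho_1-\rho_2.$$
Since $I_1,I_2\le I_3$, we have
$$\rho_1\le I_1,\quad\rho_2\le I_2,\quad\rho_1+\rho_2\le I_3,\quad\rho_0+\rho_1+\rho_2\le I_4.\tag{9}$$
After scaling all rates by a factor arbitrarily close to one, every inequality in (9) with a nonzero left-hand side is strict.

In session 0, Encoder $j$ shares a part of its message of rate $LR_j-\rho_j\le e_j$ per frame. This leaves a common message of rate $\rho_0$ and private messages of rates $\rho_1,\rho_2$. The first $d_1$ channel uses are idle. They are followed by $N$ blocks of $m$ frames, and block $b$ carries submessages $(w_{0,b},w_{1,b},w_{2,b})$ of these rates.

*1) Codebook Generation:* Fix a sequence $q^m$ whose type tends to $P_Q$, with equal letters placed consecutively. It determines the formats in each block. Let $\rho=\rho_1+\rho_2+1$, and generate the following independently for each block.

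- For each pair $\iota=(w_0,\ell)$ with $1\le\ell\le2^{m\rho}$, draw $u^m(\iota)$ from $\prod P_{U|Q}$.
- For each $(\iota,w_j)$, draw $t_j^m(\iota,w_j)$ from $\prod P_{T_j|Q,U}$.
- Assign to each pair of an index $\iota$ and a block transcript $\mathbf v^m$ an independent uniform bin index $\varphi_b(\iota,\mathbf v^m)\in\{1,\dots,2^{m\rho}\}$.

*2) Encoding:* Let $\ell_0=1$. In block $b$, both encoders know $\iota_b=(w_{0,b},\ell_{b-1})$, and Encoder $j$ follows the strategies $t_j^m(\iota_b,w_{j,b})$. Both observe the transcript and compute $\ell_b=\varphi_b(\iota_b,\mathbf v^m)$. Finally, they send $\ell_N$ as a common message in $\lceil2m\rho/I_4\rceil$ additional frames, using the same construction with no private messages and no binning.

The conference budget is exceeded by at most $o(n)$, which is absorbed by $o(n)$ idle channel uses. If $C_j=0$, the cost of Encoder $j$ is exactly zero.

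*3) Decoding Process:* The decoder recovers $\ell_N$ and works backward. Knowing $\ell_b$ and the states, it computes the transcript that each candidate $(\iota,w_1,w_2)$ would have produced in block $b$. It selects the unique candidate whose bin index is $\ell_b$ and whose codewords are jointly typical with $(q^m,\mathbf s^m,\mathbf y^m)$. This also yields $\ell_{b-1}$.

Appendix B shows that the error probability vanishes as $m\to\infty$. Letting $N\to\infty$ removes the rate loss of the additional frames. ∎

**Remark 1.** At the price (8), the converse uses only the finitely many formats of cost at most $\Lambda$. The variable $Q$ can be identified with the format, and the alphabet of $U$ can be bounded by Carathéodory's theorem, both as in Section IV. Thus $\mathcal C$ can be approximated to any prescribed accuracy by a finite-dimensional optimization.

## IV. The Single-Letter Capacity Region for a Lead of at Most One Symbol

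Let $\Sigma=(\tilde S_1,\tilde S,\tilde S_2,S)$ have the law of $(S_{i-d_1},S_{i-d},S_{i-d_2},S_i)$.

**Theorem 3.** *For $\Delta\le1$, the capacity region is the closure of the set of $\mathbf R\in\mathbb R_+^3$ satisfying*
$$\begin{aligned}R_1&\le I(X_1;Y|X_2,Q,U,V,\Sigma)+C_{12},\\ R_2&\le I(X_2;Y|X_1,Q,U,V,\Sigma)+C_{21}-\Omega,\\ R_1+R_2&\le I(X_1,X_2;Y|Q,U,V,\Sigma)+C_{12}+C_{21}-\Omega,\\ R_0+R_1+R_2&\le I(X_1,X_2;Y|Q,\Sigma),\end{aligned}\tag{10}$$
*where $\Omega=\mathbb E\log Q-H(V|Q,U,\tilde S_1,\tilde S)$, for some finitely supported law*
$$P_\Sigma\,P_{Q,U}\,P_{V|Q,U,\tilde S_1,\tilde S}\,P_{X_1|Q,U,V,\tilde S_1}\,P_{X_2|Q,U,V,\tilde S_1,\tilde S,\tilde S_2}\,W.\tag{11}$$
*Here $Q$ and $V$ are integers with $1\le V\le Q\le B$ and $\mathbb E\log Q\le C_{21}$. It suffices to take $|\mathcal U|\le|\mathcal X_1||\mathcal X_2||\mathcal S|^3+3$. The region is achievable for every $\Delta$.*

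In (10), $V$ is the symbol that Encoder 2 sends before a channel use, and $Q$ is the size of its alphabet. The term $\Omega$ is the part of the link capacity that carries no message information.

*Proof.*

### A. Converse

Here $a=1$ and $\gamma_1=0$. By the proof of (3), it suffices to consider 1-schemes in which Encoder 1 does not speak, so that $\Omega_1=0$. Merge the rounds of Encoder 2 into a single symbol $V$. Rename its alphabet size as $Q$, and absorb the old $Q$ into $U$. This preserves the first three expressions in (2) and does not decrease the fourth.

Since $\Delta\le1$, the symbol $V$ depends on the window only through $(\tilde S_1,\tilde S)$, and so $\Omega_2=\Omega$. The input $X_1$ is a function of $(T_1,V,\tilde S_1)$. The input $X_2$ may also depend on the states strictly between $\tilde S$ and $\tilde S_2$. Given $(\tilde S,\tilde S_2)$, those states are independent of $(\tilde S_1,S,Q,U,V,X_1)$ by the Markov property. Averaging over them gives (11).

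Each mutual information in (2) has the form $H(Y|\cdot)-H(Y|X_1,X_2,S)$. Replacing $\mathbf S$ by $\Sigma$ in the conditioning therefore cannot decrease it, and (10) follows.

For the cardinality bound, fix $Q=q$. It suffices to preserve the averages over $U$ of the first three right-hand sides of (10) and of $P(x_1,x_2|q,u,\tilde s_1,\tilde s,\tilde s_2)$. These are $|\mathcal S|^3(|\mathcal X_1||\mathcal X_2|-1)+3$ real numbers, and Carathéodory's theorem gives the bound.

### B. Achievability

Given $(Q,U)$, realize the kernel of $X_1$ and the two kernels of $(V,X_2)$ by independent random functions $T_1$ and $T_2$. This is a 1-scheme for any $\Delta$. Given $\Sigma$, the other states of the window are independent of all variables in (11). Hence (2) equals (10), and Theorem 1 applies. ∎

**Corollary 4.** *For $\Delta=0$, the capacity region is the closure of the set of $\mathbf R\in\mathbb R_+^3$ satisfying*
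$$\begin{aligned}R_1&\le I(X_1;Y|X_2,U,S,\tilde S_1,\tilde S_2)+C_{12},\\ R_2&\le I(X_2;Y|X_1,U,S,\tilde S_1,\tilde S_2)+C_{21},\\ R_1+R_2&\le I(X_1,X_2;Y|U,S,\tilde S_1,\tilde S_2)+C_{12}+C_{21},\\ R_0+R_1+R_2&\le I(X_1,X_2;Y|S,\tilde S_1,\tilde S_2)\end{aligned}$$
*for some $P_{U|\tilde S_1}P_{X_1|U,\tilde S_1}P_{X_2|U,\tilde S_1,\tilde S_2}$. It is achieved with session 0 alone. In particular, Theorems 1 and 2 of [1] hold with an exponential strong converse.*

*Proof.* Now $\tilde S=\tilde S_1$. In (10), take $(Q,U,V)$ as the new auxiliary variable, use $\Omega\ge0$, and drop $Q$ from the last bound. Conversely, take $Q=V=1$. Let the auxiliary variable of (11) be a vector $(U_s)_{s\in\mathcal S}$ with independent components $U_s\sim P_{U|\tilde S_1=s}$, of which the encoders use $U_{\tilde S_1}$.

For any $d_1\ge d_2$, the codes of [1] are codes of Definition 1 with $d=d_1$. The last claim therefore follows from part 3 of Theorem 1, with $C_{12}=C_{21}=0$ or with $R_0=0$. ∎

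**Remark 2.** For $\Delta=1$, the gain over [1] can be arbitrarily large. Let $d=d_2=0$ and $d_1=1$, let the states be i.i.d. uniform on $k\le B$ values, and let $|\mathcal X_2|=1$. The input $X_1$ consists of a guess of the state and a bit. The output is that bit if the guess is correct, and a fair coin otherwise. With a CSI-independent conference the sum capacity is $1/k$, whatever the link capacities. With $C_{21}=\log k$ and $V=S$, it is 1.

## V. Existence of Finite-Letter Characterizations

A set is *definable* if it is described by a first-order formula over the real numbers that uses real constants, $+$, $\times$, $<$ and $\exp$.

**Definition 3.** Fix $(d_1,d_2,d,B)$ and the channel alphabets. The capacity region has a *finite-letter characterization* if the set of all $(\mathrm K,W,C_{12},C_{21},R_1,R_2)$ with $(0,R_1,R_2)\in\mathcal C$ is definable.

This covers every formula built from the entropies of finitely many random variables on fixed finite alphabets. Markov and factorization constraints, unions, intersections, closures and convex hulls are all allowed. The number of letters and the alphabet sizes may depend on the delays, on $B$ and on the channel alphabets. We use two known facts.

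- **(F1)** Every definable subset of $\mathbb R$ is a finite union of points and intervals [12].
- **(F2)** Every definable real function on an interval is analytic outside a finite set [13].

**Theorem 5.** *Fix $(d_1,d_2,d,B)$. The capacity region has a finite-letter characterization for all channel alphabets if and only if $\Delta=0$, or $\Delta=1$ and $B<\infty$.*

*Proof.* Sufficiency follows from Theorem 3 and Corollary 4. For $\Delta=0$ the region does not depend on $B$, so we may take $B=2$ in Theorem 3. Necessity follows from two examples, in both of which $|\mathcal X_2|=1$.

### A. The Case $\Delta\ge2$ and $B<\infty$

Let $C_{12}=2$ and $C_{21}=\log B$, and let $p,\eta\in(0,1)$ be parameters.

A *phase* $\Theta_i$ moves around the cycle $0\to1\to\dots\to d_1\to0$. It stays at 0 with probability $p$, and all other moves are deterministic. A *burst* is a maximal run of phase 0. A burst starts at time $t$ exactly when $\Theta_{t-d_1}=1$, which has probability $\nu=(d_1+\frac1{1-p})^{-1}$. Time $i$ has *age* $k$ if it belongs to a burst that started at $i-k$. This has probability $\nu p^k$.

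Let the *keys* $\alpha_i,\beta_i$ be independent and uniform on $\{1,\dots,B\}$, independent of the phase, and let
$$S_i=(\Theta_i,\ \alpha_i^{i+d+1},\ \beta_i^{i+d}).$$
This chain is irreducible and aperiodic. In session $i$, Encoder 2 can speak about $\alpha^{i+1}$ and $\beta^i$. Since $\Delta\ge2$, the CSI of Encoder 1 at time $i$ contains no keys beyond $\alpha^{i-1}$ and $\beta^{i-1}$.

The input is $X_1=(\hat\alpha,\hat\beta,F,Z)$. It consists of two guesses, a binary *flag* $F$ and a bit $Z$. Channel use $i$ *fails* if $\Theta_i=0$ and either $\hat\alpha\ne\alpha_i$, or $F=1$ and $\hat\beta\ne\beta_i$. The output is a pair of bits $(Y',Y'')$, generated with independent noise:

- $Y'=Z$ unless the channel use fails, in which case $Y'$ is a fair coin.
- If $\Theta_i=0$, then $Y''$ is $F$ passed through a binary symmetric channel (BSC) with crossover probability $(1-\eta)/2$. Otherwise $Y''=0$.

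Let $C(p,\eta)$ be the largest $R_1$ with $(0,R_1,0)\in\mathcal C$, and let $\kappa=2/\ln2$.

**Lemma 6.** *For every $p\in(0,1)$,*
$$\lim_{\eta\downarrow0}\frac{C(p,\eta)-1}{\kappa\nu\eta^2}=\Phi(p)\triangleq\sup\Big\{\sum_{k\ge0}p^kg_k(1-g_k):\ g_k\ge0,\ \sum_kg_k\le1\Big\}.$$

The link permits one flag per burst, much like a unit battery that is recharged at random times. An optimization of this type appears in energy harvesting [21].

*Proof.* Uniformly in $g\in[0,1]$,
$$h\big(\tfrac{1-\eta}2+\eta g\big)-h\big(\tfrac{1-\eta}2\big)=\kappa\eta^2g(1-g)+O(\eta^4).\tag{12}$$

*Upper bound.* For a given code, let $f$ be the failure probability averaged over time. Let $g_k$ be the time average of $\mathbb P[F_i=1\,|\,i\text{ has age }k]$. Condition on all the states, and bound the entropies of the two output bits by 1 and by $H(Y_i''|\text{age of }i)$. Fano's inequality, the concavity of $h$ and (12) give
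$$R_1\le1-f+\kappa\nu\eta^2\sum_kp^kg_k(1-g_k)+O(\eta^4)+o(1).\tag{13}$$

Fix $N$ and a time $t$ with $2\le t\le n-N+1$. Let $\mathcal E_t$ be the event that a burst starts at $t$ and lasts at least $N$ channel uses. Let $\Gamma$ be the number of flags at times $t,\dots,t+N-1$, and let $\mathcal O$ be the event that none of these uses fails.

Condition on the messages, on a phase sequence in $\mathcal E_t$, and on $(\alpha^{t-1},\beta^{t-1})$. This determines all sessions up to $t-2$. In sessions $t-1,\dots,t+N-1$, Encoder 2 sends one of at most $B^{N+1}$ sequences $v$.

Suppose that a fixed $v$ is fed to Encoder 1. Its input at time $i$ is then a function of $(\alpha^{i-1},\beta^{i-1})$, so $B^{1+F_i}\mathbf 1\{\text{use }i\text{ does not fail}\}$ has conditional mean 1 given these keys. The product of the $N$ factors therefore has mean 1. In the actual run, this product is at most the sum of the products over all $v$. Hence
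$$\mathbb E[B^{\Gamma}\mathbf 1_{\mathcal O}\,|\,\mathcal E_t]\le B.$$
Since $B^\Gamma\ge1+(B-1)\Gamma$ and $\Gamma\le N$, it follows that
$$\mathbb E[\Gamma\,|\,\mathcal E_t]\le1+(N+1)\,\mathbb P[\mathcal O^c\,|\,\mathcal E_t].$$
The flag at time $t+k$ depends on the phase only through $\Theta^{t+k}$. For $k<N$, its law given $\mathcal E_t$ thus equals its law given that $t+k$ has age $k$. Averaging over $t$ and using $\mathbb P[\mathcal E_t]=\nu p^{N-1}$, we obtain
$$\sum_{k<N}g_k\le1+\theta_Nf+o(1),\qquad\theta_N=\frac{N(N+1)}{\nu p^{N-1}}.$$
The function $g(1-g)$ is 1-Lipschitz on $[0,1]$. The sum in (13) is therefore at most $\Phi(p)+\theta_Nf+p^N/(1-p)+o(1)$. Once $\kappa\nu\eta^2\theta_N\le1$, the coefficient of $f$ in (13) is nonpositive. Letting $n\to\infty$, then $\eta\to0$, and then $N\to\infty$ gives the upper bound.

*Lower bound.* Fix $g_0,\dots,g_{N-1}\ge0$ with sum at most 1. Encoder 1 shares its whole message in session 0. For each burst, the message selects a value $\tau\in\{0,\dots,N-1,\infty\}$.

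If a burst starts at $t$, Encoder 1 knows this at time $t$, and Encoder 2 knows it in session $t-1$. Encoder 1 raises the flag only at time $t+\tau$. In session $i\ge t-1$, Encoder 2 sends
$$\alpha_{i+1}\ \text{ if }i<t+\tau,\qquad\beta_i\ \text{ if }i=t+\tau,\qquad\alpha_i\ \text{ if }i>t+\tau.$$
It restarts this schedule one session before the next burst, by which time the current burst has ended. Every required key arrives in time. So no channel use fails, apart from a negligible initial segment, and $Y'$ carries one bit per use.

In addition, each burst is one use of a memoryless channel with input $\tau$. Its output consists of the first $N$ values of $Y''$ in the burst, or all of them if the burst is shorter. There are $\nu n+o(n)$ bursts with high probability.

Take $\mathbb P[\tau=k]=g_k$ for $k<N$. Given the length of the burst, the joint law of the outputs differs from the product of its marginals by $O(\eta^2)$, and all probabilities are bounded away from zero. The joint entropy thus differs from the sum of the marginal entropies by $O(\eta^4)$. By (12), the mutual information per burst is
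$$\kappa\eta^2\sum_{k<N}p^kg_k(1-g_k)+O(\eta^4).$$
Taking the supremum over $N$ and $(g_k)$ proves the lemma. ∎

We now evaluate $\Phi$. Choose $\lambda>0$ so that the numbers $g_k=\frac12(1-\lambda p^{-k})^+$ sum to 1. Each of them maximizes $p^kg(1-g)-\lambda g$ over $g\ge0$, so they are optimal. Only a finite number $N$ of them are positive, and $\lambda\sum_{k<N}p^{-k}=N-2$. Consequently, for every $p$ there is an $N$ such that
$$\Phi(p)=\Phi_N(p)\triangleq\frac14\Big(\sum_{k<N}p^k-\frac{(N-2)^2}{\sum_{k<N}p^{-k}}\Big).$$

Suppose that a finite-letter characterization exists. By Lemma 6, $\Phi$ is definable, and by (F2) it is analytic on some interval $(p_0,1)$. Some $\Phi_N$ agrees with $\Phi$ at uncountably many points of this interval, and hence on all of it. Thus $\Phi(p)\to\Phi_N(1)=1-1/N$ as $p\to1$.

On the other hand, taking $g_k=1/r$ for $k<r$ shows that $\liminf_{p\to1}\Phi(p)\ge1-1/r$ for every $r$. This is a contradiction.

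### B. The Case $\Delta\ge1$ and $B=\infty$

Let $C_{12}=0$, $C_{21}=\frac14$ and $p\in(\frac14,\frac34)$. Let $(\sigma_i)$ be i.i.d. Bernoulli($p$), and let $S_i=\sigma_i^{i+d}$. Denote by $\mu_0,\mu_1,\mu_2$ the Bernoulli laws with parameters $\frac14,\frac34,p$.

The input is $X_1=(F,Z)$, with a forecast $F\in\{0,1,2\}$ and a bit $Z$. The output is $Z$ passed through a BSC whose capacity is
$$r(F,\sigma_i)=\frac12+\frac14\log\frac{\mu_F(\sigma_i)}{\mu_2(\sigma_i)}\in(0,1).$$
This family of channels is definable in $p$. Consider the statement
$$\exists\,(0,R_1,R_2)\in\mathcal C:\qquad R_1+R_2>\tfrac12\quad\text{and}\quad4(R_1+R_2)+R_2\ge\tfrac94.\tag{14}$$
We show that (14) holds if and only if $p$ is rational. By (F1), this excludes a finite-letter characterization. Below, $\sigma$ denotes the current value $\sigma_i$, which is a component of $\tilde S$.

Suppose that $p$ is rational, and write $2p-\frac12=j/b$ with integers $0<j<b$. Let $Q=b$ with probability $\epsilon=1/(4\log b)$, and $Q=1$ otherwise. When $Q=1$, take $F=2$. When $Q=b$, let $V$ be uniform, take $F=\mathbf 1\{V\le j\}$, and let the law of $\sigma$ given $V$ be $\mu_F$. This is consistent with $\sigma\sim\mu_2$.

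Let $Z$ be an independent fair bit. Then $\Omega=\epsilon I(V;\sigma|Q=b)\in(0,\frac14]$ and $\mathbb E\,r=\frac12+\frac\Omega4$. By Theorem 3, the point with $R_2=\frac14-\Omega$ and $R_1+R_2=\frac12+\frac\Omega4$ is achievable. It satisfies (14).

Now suppose that $p$ is irrational. Reducing $d_1$ to $d+1$ only enlarges $\mathcal C$, so we may apply the converse of Theorem 3. The variable $G=(Q,U,\tilde S_1)$ is independent of $\sigma$, and $F$ is independent of $\sigma$ given $(G,V)$. The bounds (10) imply $R_2\le\frac14-\Omega$ and $R_1+R_2\le\mathbb E\,r$. Moreover,
$$\begin{aligned}\Omega&=I(V;\sigma|G)+\mathbb E\,D(P_{V|G}\|\mathrm{Unif}\{1,\dots,Q\}),\\4\,\mathbb E\,r-2&=I(V;\sigma|G)-\mathbb E\,D(P_{\sigma|G,V}\|\mu_F).\end{aligned}$$
Let $\xi(g)\ge0$ be the conditional mean, given $G=g$, of the sum of these two divergences. Then
$$4(R_1+R_2)+R_2\le\tfrac94-\mathbb E\,\xi(G),\qquad R_1+R_2\le\tfrac12+\tfrac12\mathbb P[F\ne2].\tag{15}$$

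If $\xi(g)=0$, then $V$ is uniform and the posterior law of $\sigma$ is $\mu_F$. Since the three laws are distinct, $F$ is then a function of $V$. Let $n_f$ be the number of values of $V$ with $F=f$. Averaging the posterior laws gives
$$n_0(\tfrac14-p)+n_1(\tfrac34-p)=0.$$
As $p$ is irrational, $n_0=n_1=0$.

Fix $b_0\ge2$ and $\epsilon>0$. For $Q\le b_0$, the kernels $(P_{V|\sigma,g},P_{F|V,g})$ range over a compact set on which $\xi$ is continuous. Hence $\xi(g)$ is bounded below by a positive constant whenever $Q\le b_0$ and $\mathbb P[F\ne2|G=g]\ge\epsilon$. Also, $\mathbb P[Q>b_0]\le1/(4\log b_0)$ by Markov's inequality. Since $b_0$ and $\epsilon$ are arbitrary, $\mathbb E\,\xi\to0$ forces $\mathbb P[F\ne2]\to0$.

By (15), no limit of points satisfying (10) can satisfy (14). This completes the proof of Theorem 5. ∎

**Remark 3.** In the first example, the upper bound uses only the limit of $B$ values per session, and the lower bound uses one $B$-ary symbol in every session. The conclusion therefore also holds for a constant-rate link, such as one bit per channel use. The second example shows that, for $B=\infty$, no bound on $Q$ in terms of the channel alphabets can be added to Theorem 3.

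## VI. Summary and Concluding Remarks

We determined the capacity region of the FSM-MAC with delayed CSI when the conference may depend on the CSI, and we proved an exponential strong converse for all delays. With no lead, the region of [1] remains optimal. With a lead of one symbol, it is replaced by the single-letter region (10). With a larger lead, $L$-letter regions approximate it within $O(1/L)$, but no finite-letter formula with bounded auxiliary alphabets describes it exactly.

Theorem 5 does not exclude formulas whose auxiliary variables have unbounded alphabets, as considered in [11]. All our results assume finite channel alphabets. The Gaussian model of [1] with a CSI-dependent conference remains to be studied.

## Appendix A: Proof of Lemma 2

Keep $Q$, and delete from its format the rounds of Encoder 1 in sessions $1,\dots,a$. Given $Q$, draw independently for each possible value $z$ of the head a pair
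$$(U_z,\hat T_z)\sim P_{U|Q,A=z}P_{T_1|Q,U}.$$
The new auxiliary variable is $U'=(U_z,\hat T_z)_z$. It is independent of the window. Write $U=U_A$.

Since $a\le\Delta+1$, Encoder 2 may use $A$ already in session 1. It privately draws $T_2\sim P_{T_2|Q,U}$ and follows this strategy throughout the frame. It computes the deleted symbols from $\hat T_A$, which is possible because it may use all the CSI of Encoder 1. Let $V^*$ be the transcript of the first $a$ sessions, completed with these symbols.

Encoder 1 transmits a fixed letter at times $1,\dots,a-1$. At the end of session $a$ it knows $A$, and so it can compute $U$ and $V^*$. It then privately draws $T_1$ from $P_{T_1|Q,U}$, conditioned on the event that $T_1$ would have produced the deleted symbols in $V^*$. This event is determined by $(Q,A,V^*)$. Encoder 1 follows $T_1$ from then on.

All private draws can be made in advance, one for each possible history. The construction therefore defines an $L$-scheme, and its costs are no larger than before.

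The tuple $(Q,U,\mathbf S,\hat T_A,T_2)$ has the law of the genie-aided scheme. By (P), given $(Q,U,\mathbf S,V^*)$, the strategy $\hat T_A$ is independent of $T_2$ and has exactly the law from which $T_1$ was drawn. Two conclusions follow.

1. The tuple $(Q,U,\mathbf S,T_1,T_2)$ also has the law of the genie-aided scheme, and it produces the same $V^*$.
2. Given $(Q,U,\mathbf S,V^*)$, the variable $U'$ is independent of $(T_1,T_2)$.

By (P), $U'$ is also independent of $T_2$ given $(Q,U,\mathbf S)$ and any initial part of $V^*$. Moreover, given $(Q,U',\mathbf S)$, the actual and the completed transcripts determine each other round by round. Every remaining round therefore has the same conditional entropy as before. Thus $\Omega_2$ is unchanged, and $\Omega_1$ only loses nonnegative terms.

By conclusions 1 and 2, each mutual information in (2) has the same value in the two schemes when $\mathbf Y$ is replaced by $Y_a^L$. In the genie-aided scheme, this replacement loses at most $(a-1)\log|\mathcal Y|$. In the new scheme, restoring the other outputs cannot decrease the value. ∎

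## Appendix B: Error Probability Analysis for Theorem 1

We use the typical sets, the conditional typicality lemma and the joint typicality lemma of [22, Ch. 2]. Below, $\epsilon'>0$ can be made arbitrarily small.

Consider block $b$, with the decoder given the correct $\ell_b$. The codebook of this block is independent of $\ell_{b-1}$. The ergodic theorem, applied to each constant run of $q^m$, shows that $(q^m,\mathbf s^m)$ is typical with probability tending to one. By the conditional typicality lemma, the true candidate then passes the test with probability tending to one. There are three kinds of false candidates.

1. *The index $\iota$ is wrong.* There are at most $2^{m(\rho_0+\rho+\rho_1+\rho_2)}$ such candidates. Their codewords are independent of the states and outputs. Since $I(U,T_1,T_2;\mathbf S,\mathbf Y|Q)=I_4$, each is typical with probability at most $2^{-m(I_4-\epsilon')}$. Independently, its bin index matches with probability $2^{-m\rho}$. The total is at most $2^{m(\rho_0+\rho_1+\rho_2-I_4+\epsilon')}$.

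2. *The index $\iota$ is correct, but the candidate's transcript differs from the true one.* Its bin index matches with probability $2^{-m\rho}$. The total is at most $2^{m(\rho_1+\rho_2-\rho)}=2^{-m}$.

3. *The index $\iota$ and the transcript are both correct.* The candidate's strategies must then be jointly typical with the true transcript, states and outputs. If only $w_1$ is wrong, its codeword is independent of these and of $t_2^m$, given $(q^m,u^m)$. Since $I(T_1;T_2,\mathbf S,\mathbf V,\mathbf Y|Q,U)=I_1$, the total is at most $2^{m(\rho_1-I_1+\epsilon')}$. The other two cases give $2^{m(\rho_2-I_2+\epsilon')}$ and $2^{m(\rho_1+\rho_2-I_3+\epsilon')}$.

A case that requires a wrong message of rate zero cannot occur. All the other bounds vanish by the strict form of (9). The index $\ell_N$ is sent at a rate of at most $I_4/2$ per frame, so the typicality estimate in case 1 shows that it is also decoded reliably. A union bound over the $N$ blocks, followed by the choice of a deterministic codebook, completes the proof. ∎
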